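\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defined}{\triangleq}
\newcommand{\e}{\mathbb{E}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Tset}{\mathscr{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Tb}{\bar{\Theta}}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{Estimating a Gaussian Graphical Model from $\sqrt d$ Sweeps of Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long a stationary trajectory of Glauber dynamics must be observed to recover a Gaussian graphical model with $p$ vertices, maximal degree $d$, and partial correlations of size at least $\kappa$ on its edges. With no condition on the mixing time or the spectrum, we show that the known lower bound of order $\kappa^{-2}\log p$ sweeps is attained when the edges are weak, that $\sqrt d/\kappa^2$ sweeps always suffice up to logarithmic factors, and that order $\sqrt d/(\kappa\log d)$ sweeps are necessary. For fixed $\kappa$, the optimal exponent of the degree is therefore one half, whereas it is one for independent observations. The estimators replace unobserved residuals by exponentially weighted predictions.
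\end{abstract}

\section{Introduction}
The estimation of a Gaussian graphical model from independent observations has a long history. Far less is known when the data are a single path of a Markov chain. Let $\Theta\in\R^{p\times p}$ be positive definite, and let $G$ be the graph of its nonzero off-diagonal entries. In Glauber dynamics, every vertex has a Poisson clock of rate one. When the clock of $i$ rings at time $t$, that coordinate alone is updated:
\begin{align}\label{model}
X_i(t)=X_i(t-)-R_i(t-)+\sigma_i\xi_t,\qquad R_i\defined\frac{(\Theta X)_i}{\Theta_{ii}},\qquad \sigma_i^2\defined\frac1{\Theta_{ii}},
\end{align}
where the $\xi_t$ are independent standard normal variables. A unit of time is called a sweep. We suppose that $G$ has maximal degree at most $d$ and that $\Tb_{ij}\defined\Theta_{ij}/\sqrt{\Theta_{ii}\Theta_{jj}}$ satisfies $|\Tb_{ij}|\ge\kappa$ on every edge. The chain has its stationary law $\n(0,\Theta^{-1})$, but it may mix arbitrarily slowly. Let $T^*$ be the infimum of the lengths of trajectory from which $G$ can be recovered with probability $3/4$, uniformly over such $\Theta$.

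For independent data, Misra et al.\ (2020) showed that $\mathcal O(\kappa^{-2}d\log p)$ observations suffice without a bound on the condition number; see also Kelner et al.\ (2020). Wang et al.\ (2010) showed that, for fixed $\kappa$, order $d\log(p/d)/\log d$ observations are necessary.

Learning from the dynamics began with Bresler et al.\ (2018) for Ising models and was extended by Gaitonde et al.\ (2025) to higher-order interactions. The Gaussian case was introduced by Tirukkonda et al.\ (2024). The works closest to ours are two recent papers whose guarantees do not involve mixing. Shen et al.\ (2026) give a polynomial-time algorithm with a length that scales as $\kappa^{-5}$. They record a lower bound of order $\kappa^{-2}\log p$ and pose closing the gap as an open problem. Tirukkonda and Dasarathy (2026) obtain the optimal power $\kappa^{-2}$. To our knowledge, all of these upper bounds multiply $\kappa^{-2}\log p$ by at least a first power of $d$, and no lower bound that grows with $d$ was known.

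This paper takes up that gap through three problems:
\begin{enumerate}
\item Attaining $\kappa^{-2}\log p$, with no factor of $d$, when the edges are weak.
\item Recovering the graph from many fewer sweeps than its degree.
\item Showing that the degree cannot be removed in general.
\end{enumerate}
With $\ell_*\defined\log(p/\kappa)$ and $\kappa\le1/40$, the answers combine to give
\begin{align}\label{summary}
c\left(\frac{\log p}{\kappa^2}+\frac{\sqrt d}{\kappa\log(2d)}\right)\le T^*\le
C\min\left\{\frac{\log p}{\kappa^2}+\frac{d\,\ell_*^3}{\kappa},\ \frac{\sqrt d\,\ell_*^5}{\kappa^2}\right\}.
\end{align}
The two sides agree up to a constant for weak edges, and up to logarithms for fixed $\kappa$. In between, they can differ by a factor $\kappa^{-1}$ times logarithms. The lower bound applies to every procedure that is valid from an arbitrary start. The upper bounds use stationarity, which the two papers above do not require.

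Our method comes from the work of Law and Ritov (2019) on mixed models. They remove nuisance random effects by a linear map. They then observe that the projection in a classical residual-based statistic is a prediction problem, which exponential weighting (Leung and Barron, 2006) solves with no assumption on the design. Here the residuals are the $R_i$, and the design is the path itself, which can be arbitrarily ill conditioned. In the second problem, the slowly varying part of the path plays the role of the nuisance effect and is removed by differencing. We also use products of estimated residuals, as in Ren et al.\ (2015) and Jankov\'a and van de Geer (2015), and the forward and backward martingales of Lyons and Zheng (1988).

\subsection{Organization of the Paper}
Sections \ref{secweak}, \ref{secdegree}, and \ref{seclower} treat the three problems in order, passing from a motivation to the assumptions and the results. Section \ref{secimpl} concerns computation, and Section \ref{secdisc} lists what remains open. The proofs are collected in Section \ref{secproofs}.

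\subsection{Notation}
Throughout, $p\ge4$, $1\le d<p$, and $0<\delta\le1/4$. The letters $c$ and $C$ denote universal positive constants that may change between lines. For the upper bounds, the path is observed on $[-2T,T]$, and
\begin{align*}
\ell\defined\log(pT/\delta),\qquad K\defined10\sqrt\ell,\qquad \epsilon\defined(pT)^{-2}.
\end{align*}
We write $[x]_K$ for $x$ clipped to $[-K,K]$. The set $\B$ consists of the vectors in $(\epsilon\mathbb Z\cap[-10,10])^p$ with at most $d+1$ nonzero entries, so that $\log|\B|\le Cd\ell$.

A \emph{feature} is a function $g(t,u)$ on $[0,T]\times[0,1]$ that is predictable in $t$. We put
\begin{align*}
\bar g(t)\defined\int_0^1g(t,u)\,du,\qquad \langle f,g\rangle\defined\frac1T\int_0^T\!\!\int_0^1fg\,du\,dt,\qquad\|g\|^2\defined\langle g,g\rangle.
\end{align*}
Processes used as features or as integrands are taken with left limits. For vectors, $\|\cdot\|$ is the Euclidean norm.

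Section \ref{proofsweak} defines an event $\Tset$ of probability at least $1-\delta/2$. A statement holds \emph{with high probability} if it holds on $\Tset$, for all of its indices at once, apart from an event of probability at most $\delta/100$.

\section{Weak Edges: Attaining $\kappa^{-2}\log p$}\label{secweak}
\subsection{Model and Motivation}
The residuals determine the graph, since
\begin{align*}
\gamma_{ij}\defined\e R_iR_j=\sigma_i\sigma_j\Tb_{ij}.
\end{align*}
If they were observed, we would threshold $\langle R_i,R_j\rangle$. Write $R_i=\theta_i^\T X$, where $\theta_i$ has at most $d+1$ nonzero entries. Equation (\ref{model}) reads
\begin{align*}
-dX_i=\theta_i^\T X\,dt-dM_i
\end{align*}
for a martingale $M_i$. This is a sparse regression. We need its fitted values rather than its coefficients, so the conditioning of the design is immaterial.

\subsection{Estimator}
We first standardize. Let $\hat\sigma_i^2$ be half the average squared jump of $X_i$ during $[-2T,-T]$, and round $\hat\sigma_i$ to the nearest power of two on the logarithmic scale. Divide $X_i$ by the result. From now on, $X$, $\Theta$, $R_i$, $\sigma_i$, and $\gamma_{ij}$ refer to the rescaled process. On $\Tset$ we have $1/3\le\sigma_i\le3$, so $|\gamma_{ij}|\ge\kappa/9$ on edges.

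For a feature $g$, define
\begin{align*}
L_i(g)\defined-\frac1T\int_0^T\bar g\,dX_i=\langle R_i,g\rangle-\frac1T\int_0^T\bar g\,dM_i.
\end{align*}
Given a finite dictionary $\G$ of features, the exponential weights and the predictions are
\begin{align*}
w_{i,g}\defined\frac{\exp(-T\{\|g\|^2-2L_i(g)\})}{\sum_{g'\in\G}\exp(-T\{\|g'\|^2-2L_i(g')\})},\qquad \hat g_i\defined\sum_{g\in\G}w_{i,g}\,g.
\end{align*}
Our statistic is
\begin{align}\label{gammahat}
\hat\Gamma_{ij}\defined L_i(\hat g_j)+L_j(\hat g_i)-\langle\hat g_i,\hat g_j\rangle.
\end{align}
In this section, $\G$ consists of the features
\begin{align*}
\left[a+b^\T(X(t)-X(0))\right]_K,\qquad a\in\epsilon\mathbb Z\cap[-K,K],\quad b\in\B.
\end{align*}
The estimated graph joins $i$ and $j$ when $|\hat\Gamma_{ij}|>\kappa/18$.

\subsection{Assumptions}
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The process (\ref{model}) is stationary, and $G$ has maximal degree at most $d$.
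\item\label{A2} Every edge satisfies $|\Tb_{ij}|\ge\kappa$.
\end{enumerate}

\begin{remark}
The relaxation time of the chain is at least $1/\lambda_{\min}(\Tb)$. It is unbounded under these assumptions and may exceed $T$ by any factor.
\end{remark}

\subsection{Main Results for $\hat\Gamma$}
\begin{theorem}\label{thmweak}
Assume \ref{A1} and $T\ge C\ell^3$. With probability at least $1-\delta$,
\begin{align*}
\max_{i\ne j}|\hat\Gamma_{ij}-\gamma_{ij}|\le C\left(\sqrt{\frac{\log(p/\delta)}T}+\frac{d\ell^2}T\right).
\end{align*}
If also \ref{A2} holds and $T\ge C(\kappa^{-2}\log(p/\delta)+\kappa^{-1}d\ell^3)$, then the estimated graph equals $G$ with probability at least $1-\delta$.
\end{theorem}

The theorem rests on the next lemma. It allows targets $f_i$ other than the residuals, which we will need in Section \ref{secdegree}.

\begin{lemma}\label{lemew}
Assume \ref{A1} and $T\ge C\ell^3$. Let $\G$ be a finite dictionary of features bounded by $K$, chosen by time $0$. Let $f_1,\dots,f_p$ be features bounded by $K$ on $\Tset$, and put
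\begin{align*}
a_*\defined\max_i\min_{g\in\G}\|g-f_i\|^2,\qquad
\eta_*\defined\max_i\max_{g\in\G\cup\{f_1,\dots,f_p\}}|\langle R_i-f_i,g\rangle|.
\end{align*}
Then, with high probability,
\begin{align*}
\left|\hat\Gamma_{ij}-\langle f_i,f_j\rangle+\frac1T\int_0^T(\bar f_j\,dM_i+\bar f_i\,dM_j)\right|
\le C\left(a_*+\eta_*+\frac{\ell(\log|\G|+\ell)}T\right).
\end{align*}
\end{lemma}

\section{Large Degrees: Recovery from $\sqrt d$ Sweeps}\label{secdegree}
\subsection{Model and Motivation}
When $T\ll d$, each regression has fewer responses than nonzero coefficients, and the method of Section \ref{secweak} breaks down. However, reversibility gives, for every lag $\tau$,
\begin{align*}
\gamma_{ij}=\e R_i(t)R_j(t-\tau)+\tfrac12\e\big(R_i(t)-R_i(t-\tau)\big)\big(R_j(t)-R_j(t-\tau)\big).
\end{align*}
Average this over $0<\tau\le h$. The first term can be estimated from pairs of updates that are close in time, with no regression at all. The second involves only increments, where using $b$ in place of $\theta_i$ costs about $h\|b-\theta_i\|^2$. For small $h$, a coarse approximation to $\theta_i$ is enough.

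To find one, we use the fact that $\theta_i^\T X$ stays bounded at all times, and not only at the updates of $i$. Few sparse vectors have this property.

\subsection{Estimator}
Standardize as before, and set
\begin{align*}
h\defined d^{-1/2},\qquad\rho^2\defined\kappa\sqrt d/\ell.
\end{align*}
Call $b\in\B$ \emph{feasible} if its nonzero entries are at least $\kappa/10$ in absolute value and
\begin{align*}
\sup_{-T\le t\le0}|b^\T(X(t)-X(-T))|\le3K.
\end{align*}
Let $\mathcal L$ be a maximal $\rho$-separated set of feasible vectors in the Euclidean norm. Compute $\hat\Gamma_{ij}$ by (\ref{gammahat}) from the dictionary
\begin{align*}
g_b(t,u)\defined\left[\tfrac12b^\T(X(t)-X(t-uh))\right]_K,\qquad b\in\mathcal L.
\end{align*}
With $D_j(t)\defined X_j(t)-X_j(t-h)$, let
\begin{align*}
J_{ij}\defined L_i(D_j)/h,\qquad\hat\gamma_{ij}\defined2\hat\Gamma_{ij}+\tfrac12(J_{ij}+J_{ji}).
\end{align*}
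The estimated graph joins $i$ and $j$ when $|\hat\gamma_{ij}|>\kappa/18$.

\subsection{Assumptions}
We keep \ref{A1} and \ref{A2} and add the following.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} The degree bound satisfies $d\kappa^2\ge1$.
\end{enumerate}

\begin{remark}
Nothing is lost by \ref{B1}. When it fails, $d/\kappa\le\sqrt d/\kappa^2$, and Theorem \ref{thmweak} already gives the length claimed below.
\end{remark}

\subsection{Main Results for $\hat\gamma$}
\begin{theorem}\label{thmdegree}
Assume \ref{A1}, \ref{A2}, and \ref{B1}. There is a universal constant $C_0$ such that, if $T\ge C_0\sqrt d\,\ell^5/\kappa^2$, the estimated graph equals $G$ with probability at least $1-\delta$.
\end{theorem}

The gain comes from the size of the dictionary, whose logarithm drops from order $d\ell$ to the following.

\begin{lemma}\label{lemlist}
Under the assumptions of Theorem \ref{thmdegree}, with high probability, every $\theta_i$ is within $2\rho$ of a member of $\mathcal L$, and $\log|\mathcal L|\le C\ell^2\sqrt d/\kappa$.
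\end{lemma}

\section{A Lower Bound That Grows with the Degree}\label{seclower}
\subsection{Model and Motivation}
We take a complete graph on $d+1$ vertices and ask whether one given edge has been deleted. Its weight is partly carried by a rank-one term $vv^\T$ of $\Theta$ with $\|v\|^2\approx\lambda$, where the signs of $v$ are random. The combination $v^\T X$ relaxes in time $1/\lambda$.

Heuristically, the edge can be seen in two ways. One is through updates of its endpoints within time $1/\lambda$ of each other, which requires $T\gtrsim\lambda/\kappa^2$. The other is by detecting $v$ from about $\lambda T$ effective observations in dimension $d$, which requires $T\gtrsim d/\lambda$. The two balance at $T=\sqrt d/\kappa$. The proof uses the truncated second moment method (cf.\ Ingster and Suslina, 2003).

\subsection{Main Results for $T^*$}
\begin{theorem}\label{thmlower}
If $\kappa\le1/40$, then
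\begin{align*}
T^*\ge c\left(\frac{\log p}{\kappa^2}+\frac{\sqrt d}{\kappa\log(2d)}\right).
\end{align*}
\end{theorem}

The first term is the known bound, and the second is new. Taking $\delta=1/4$ in Theorems \ref{thmweak} and \ref{thmdegree}, we have $\ell\le C\ell_*$ at the required lengths. This gives (\ref{summary}), and hence the following.

\begin{corollary}
Let $\kappa\le1/40$.
\begin{enumerate}[label=(\roman*)]
\item If $d\kappa\le\ell_*^{-3}\log p$, then $T^*\asymp\kappa^{-2}\log p$.
\item If $d\kappa^2/\log^4p\to\infty$, then $T^*/(\kappa^{-2}\log p)\to\infty$.
\item For fixed $\kappa$, $T^*$ equals $\sqrt d$ up to powers of $\log p$.
\end{enumerate}
\end{corollary}

\begin{remark}
Compare (iii) with the bound of Wang et al.\ (2010). Once $d$ exceeds a suitable power of $\log p$, the number of sweeps needed is far below the number of independent observations needed, however slowly the chain mixes.
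\end{remark}

\section{Implementation}\label{secimpl}
Both estimators enumerate $\B$, which takes time $(pT)^{\mathcal O(d)}$. The statistics $J_{ij}$ alone take only $\mathcal O(p^2T)$ arithmetic operations on $\Tset$. They suffice if the trajectory is longer.

\begin{proposition}\label{propfast}
Assume \ref{A1} and \ref{A2}. Take $h=\kappa/(d\ell)$ and $T\ge Cd\ell^6/\kappa^3$. Then thresholding $|J_{ij}+J_{ji}|/2$ at $\kappa/18$ recovers $G$ with probability at least $1-\delta$.
\end{proposition}

\section{Discussions}\label{secdisc}
For stationary trajectories, we have determined the optimal length for weak edges and the optimal exponent of the degree. Three questions remain. The first is the joint dependence on $d$ and $\kappa$ between these regimes, where we have not closed the gap in (\ref{summary}). The second is whether $\sqrt d$ sweeps suffice for a polynomial-time procedure.

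The third concerns the start. If the initial law has density at most $W$ with respect to the stationary law, the upper bounds hold with $\delta/W$ in place of $\delta$. They do not cover an arbitrary deterministic start, because the proofs reverse time.

\section{Proofs}\label{secproofs}
\subsection{Proofs for Section \ref{secweak}}\label{proofsweak}
Each update kernel is self-adjoint for $\n(0,\Theta^{-1})$, so the path has the same law as its time reversal. Conditionally on the clocks, every visited state has the stationary law, and the values $R_i(t)/\sigma_i$ just after the updates are independent standard normal variables. By reversal, so are the values $R_i(t-)/\sigma_i$ just before the updates. The jump of $X_i$ is $R_i(t)-R_i(t-)$.

Let $\Tset$ be the event on which, for all $i$:
\begin{enumerate}[label=(\Roman*)]
\item $1/3\le\sigma_i\le3$ after rescaling;
\item $|R_i(t)|\le K\sigma_i/3$ on $[-2T,T]$;
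\item vertex $i$ is updated at most $4T$ times in all, and at most $C\ell$ times in any interval of length one.
\end{enumerate}
If $T\ge C\ell$, then $\Tset$ has probability at least $1-\delta/2$. Parts (II) and (III) are union bounds for Gaussian and Poisson tails. For (I), condition on the $n\ge T/2$ updates of $i$ in $[-2T,-T]$. The sum of squared jumps is at most $2\sum R_i(t)^2+2\sum R_i(t-)^2\le4.4n\sigma_i^2$, except with probability $2e^{-cn}$. Each jump is conditionally normal with variance $\sigma_i^2$, so the Chernoff bound for $\chi^2_n$ shows that the sum is at least $0.9n\sigma_i^2$, except with probability $e^{-cn}$. Rounding then gives (I).

The scales are known at time $-T$, so they are constants in any argument that runs forward from there. In arguments that reverse time, either the statement is scale invariant or we take a union bound over the at most four values that each relevant $\hat\sigma_k$ can have under (I).

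On $\Tset$, jumps are at most $2K$ and $\|\theta_i\|_\infty\le9$. Let $b_i\in\B$ be $\theta_i$ rounded to the grid. For all $s,t\in[-2T,T]$,
\begin{align}\label{rounding}
|(b_i-\theta_i)^\T(X(t)-X(s))|\le p\epsilon\cdot8KT\le2K/T.
\end{align}

We will use one exponential inequality. Let $U(t,\xi)$ be predictable in $t$, with $\e_\xi e^{s|U|}$ bounded, where $\e_\xi$ integrates a standard normal $\xi$. Write $\sum_tU$ for the sum of $U(t,\xi_t)$ over the updates of $i$ in $[0,T]$. The two variables $\exp\{\pm s\sum_tU-\int_0^T(\e_\xi e^{\pm sU}-1)\,dt\}$ have mean at most one, also conditionally on the past at time $0$. Since $e^y-1-y\le y^2e^{|y|}$, with probability at least $1-2e^{-x}$,
\begin{align}\label{expo}
\left|\sum_tU-\int_0^T\e_\xi U\,dt\right|\le s\int_0^T\e_\xi\big[U^2e^{s|U|}\big]dt+\frac xs.
\end{align}
In each application, we set $U$ to zero at times when the bounds assumed on $\Tset$ fail. This changes nothing on $\Tset$.

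In particular, take $U=\phi\cdot(\sigma_i\xi-R_i)$, where $\phi$ is predictable and $|\phi|\le B$ on $\Tset$. For $s\le1/(BK)$, on $\Tset$ and apart from probability $2e^{-x}$,
\begin{align}\label{mart}
\left|\int_0^T\phi\,dM_i\right|\le Cs\int_0^T\phi^2(1+R_i^2)\,dt+\frac xs.
\end{align}

\begin{lemma}\label{lemergodic}
If $T\ge C\ell^3$, then with high probability,
\begin{align*}
\int_0^TR_i^4\,dt\le CT,\qquad|\langle R_i,R_j\rangle-\gamma_{ij}|\le C\sqrt{\log(p/\delta)/T}.
\end{align*}
\end{lemma}
\begin{proof}
By scale invariance, suppose that $\Theta=\Tb$. Let $U$ be the change in a function $\phi$ of the state at an update of $i$. Time reversal changes the sign of $\sum_tU$ and preserves both integrals in (\ref{expo}). Adding (\ref{expo}) for the path and for its reversal therefore bounds $|\int_0^T\e_\xi U\,dt|$ alone by the right side of (\ref{expo}). Take $x=10\log(p/\delta)$.

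For $\phi=R_i^4\wedge K^4$, we have $\e_\xi U\le3-\phi$. With $s=c/K^4$, we also have $s\,\e_\xi[U^2e^{s|U|}]\le(1+\phi)/2$. Hence $\int_0^T\phi\,dt\le7T+CK^4x\le CT$.

For $\phi=R_iR_j$, the update sends $R_i$ to $\xi$ and $R_j$ to $R_j+\Theta_{ij}(\xi-R_i)$. Thus $\e_\xi U=\Theta_{ij}-R_iR_j$ and $|U|\le C(\xi^2+R_i^2+R_j^2)$. For $s=\sqrt{x/T}\le c/K^2$, it follows that $\e_\xi[U^2e^{s|U|}]\le C(1+R_i^4+R_j^4)$. The first claim now gives the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemew}]
Define the linear functional
\begin{align*}
Z_i(g)\defined L_i(g)-\langle f_i,g\rangle=\langle R_i-f_i,g\rangle-\frac1T\int_0^T\bar g\,dM_i.
\end{align*}
Apply (\ref{mart}) to $\phi=\bar g-\bar f_j$ with $s=c/K^2$ and $x=\log|\G|+C\ell$. With high probability, for all $i,j$ and $g\in\G$,
\begin{align}\label{zbound}
|Z_i(g-f_j)|\le\tfrac14\|g-f_j\|^2+\zeta,\qquad\zeta\defined2\eta_*+C\ell(\log|\G|+\ell)/T.
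\end{align}
Up to a term free of $g$, the criterion $\|g\|^2-2L_i(g)$ equals
\begin{align*}
r_i(g)\defined\|g-f_i\|^2-2Z_i(g-f_i).
\end{align*}
By (\ref{zbound}), this lies between $\frac12\|g-f_i\|^2-2\zeta$ and $\frac32\|g-f_i\|^2+2\zeta$. The exponential weights minimize $\sum_gw_gr_i(g)+T^{-1}\sum_gw_g\log w_g$ over probability vectors. Hence $\sum_gw_{i,g}r_i(g)\le\min_gr_i(g)+T^{-1}\log|\G|$, and so
\begin{align*}
\sum_gw_{i,g}\|g-f_i\|^2\le C(a_*+\zeta).
\end{align*}
By convexity and (\ref{zbound}), both $\|\hat g_i-f_i\|^2$ and $|Z_j(\hat g_i-f_i)|$ are at most $C(a_*+\zeta)$. The claim follows from the identity
\begin{align*}
\hat\Gamma_{ij}=\langle f_i,f_j\rangle-\langle\hat g_i-f_i,\hat g_j-f_j\rangle+Z_i(\hat g_j)+Z_j(\hat g_i).
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweak}]
Use Lemma \ref{lemew} with $f_i=R_i$. Then $\eta_*=0$ and $\log|\G|\le Cd\ell$. The feature given by $b_i$ and the rounded value of $R_i(0)$ shows, by (\ref{rounding}), that $a_*\le C\ell/T$.

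Lemma \ref{lemergodic} gives $\int_0^TR_j^2(1+R_i^2)\,dt\le CT$. So (\ref{mart}), with $x=10\log(p/\delta)$ and $s=\sqrt{x/T}$, yields $|\int_0^TR_j\,dM_i|\le C\sqrt{Tx}$. The second part of Lemma \ref{lemergodic} completes the error bound. Under the last condition on $T$, the error is below $\kappa/18$, and thresholding is exact.
\end{proof}

\subsection{Proofs for Section \ref{secdegree}}
For $h\le1\le T$ and a probability measure $\mu$ on $(0,h]$, write
\begin{align*}
\Av F\defined\frac1T\int_0^T\!\!\int F(X(t-\tau),X(t))\,\mu(d\tau)\,dt.
\end{align*}
The next lemma shows that certain averages concentrate as though there were $T/h$ independent observations.

\begin{lemma}\label{lemlag}
Let $x\ge1$, and let the scaling be fixed with all $\sigma_k\le3$. Each of the following holds with probability at least $1-2e^{-x}$.
\begin{enumerate}[label=(\roman*)]
\item If $F(y,y')=-F(y',y)$ and $|F|\le B$, then $|\Av F|\le CB\sqrt{hx/T}$.
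\item If $F(y,y')=(b^\T(y'-y))^2\wedge B^2$, then $\Av F\le C(h\|b\|^2+B^2hx/T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variable $T\Av F$ is an average, over $\tau\sim\mu$ and a uniform offset $r\in[0,\tau]$, of the sums $\tau\sum_lF(Y_{l-1},Y_l)$. Here $Y_l\defined X(r+l\tau)$, and each sum has $n\le2T/\tau$ terms. By Jensen's inequality, it suffices to bound the moment generating function of each sum.

For (i), let $\psi(y)\defined\e[F(Y_0,Y_1)\mid Y_0=y]$. Reversibility and antisymmetry give $\e[F(Y_0,Y_1)\mid Y_1=y]=-\psi(y)$. Writing $F_l=F(Y_{l-1},Y_l)$, we have
\begin{align*}
2F_l=\{F_l-\psi(Y_{l-1})\}+\{F_l+\psi(Y_l)\}+\psi(Y_{l-1})-\psi(Y_l).
\end{align*}
The first braces are forward martingale differences, the second are backward martingale differences, and the rest telescopes. By Cauchy--Schwarz and Hoeffding's lemma,
\begin{align*}
\e\exp\Big(s\tau\sum_lF_l\Big)\le\exp(|s|hB+s^2B^2hT).
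\end{align*}
The Chernoff bound proves (i).

For (ii), write $b^\T(Y_l-Y_{l-1})=S_l^+-S_l^-$. Here $S_l^+$ and $S_l^-$ are the sums of $b_kR_k(t)$ and of $b_kR_k(t-)$ over the updates $(k,t)$ in the $l$th window. For each sign, the $S_l^\pm$ are independent across $l$, with second moment at most $9\tau\|b\|^2$. With $s=1/(hB^2)$, the inequality $e^y\le1+2y$ on $[0,1]$ gives
\begin{align*}
\e\exp\Big(s\tau\sum_l\big((S_l^\pm)^2\wedge B^2\big)\Big)\le\exp(36sTh\|b\|^2).
\end{align*}
Since $F_l\le2((S_l^+)^2\wedge B^2)+2((S_l^-)^2\wedge B^2)$, the claim follows.
\end{proof}

For the rest of this subsection, the targets are $f_i(t,u)\defined\frac12(R_i(t)-R_i(t-uh))$.

\begin{lemma}\label{lemJ}
If $h\le1$ and $hT\ge C\ell^3$, then with high probability,
\begin{align*}
\left|\gamma_{ij}-2\langle f_i,f_j\rangle-\tfrac12(J_{ij}+J_{ji})\right|\le C\ell^{5/2}/\sqrt{hT}.
\end{align*}
\end{lemma}
\begin{proof}
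Write $\approx$ for equality up to $C\ell^{5/2}/\sqrt{hT}$, and let $\Phi_i(t)\defined h^{-1}\int_{t-h}^tR_i$. We claim that
\begin{align*}
J_{ij}&\approx\frac1{Th}\int_0^TD_j(t)R_i(t)\,dt\approx-\frac1{Th}\int_0^TD_j(t)R_i(t-h)\,dt\\
&\approx-\frac1T\int_0^T\Phi_i\,dX_j\approx\langle\Phi_i,R_j\rangle.
\end{align*}
We justify the four steps in order.
\begin{enumerate}
\item By (III), $|D_j|\le CK\ell$ and $\int_0^TD_j^2\,dt\le CK^2\ell hT$. Apply (\ref{mart}) with $x=C\ell$ and $s=1/(\ell\sqrt{hT})$. This gives $|\int_0^TD_j\,dM_i|\le C\ell^2\sqrt{hT}$.
\item The function $D_j(t)(R_i(t)+R_i(t-h))$ is antisymmetric in the two states and is at most $C\ell^2$ on $\Tset$. Clip it at that level, and apply Lemma \ref{lemlag}(i) with $x=C\ell$ and $\mu$ the point mass at $h$.
\item Write $D_j$ as a sum of jumps and exchange the sum with the integral. The two sides differ only through jumps in $[-h,0]\cup[T-h,T]$, which contribute at most $CK^2\ell/T$.
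\item Apply (\ref{mart}) to $\Phi_i$, which is at most $K$, with $x=C\ell$ and $s=K^{-2}\sqrt{\ell/T}$.
\end{enumerate}
Expanding the product $f_if_j$ and shifting time in one term gives
\begin{align*}
4\langle f_i,f_j\rangle=2\langle R_i,R_j\rangle-\langle\Phi_i,R_j\rangle-\langle\Phi_j,R_i\rangle+\mathcal O(K^2h/T).
\end{align*}
Lemma \ref{lemergodic} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemlist}]
On $\Tset$, the nonzero entries of $\theta_i$ are at least $\kappa/9$ in absolute value. By (\ref{rounding}), $b_i$ is feasible. Since $\|b_i-\theta_i\|\le\rho$, maximality of $\mathcal L$ gives the first claim.

For the second, pass to the coordinates in which $\Theta=\Tb$. This multiplies each entry of $b$ by a number in $[1/3,3]$. The nonzero entries of feasible vectors then lie between $\kappa/30$ and $30$ in absolute value, and $\mathcal L$ is $\rho/3$-separated. Let $\lambda\defined C_1d\ell/T$ for a large universal $C_1$, and put
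\begin{align*}
\alpha\defined(\lambda I+\Theta)^{-1}b,\qquad q\defined b^\T\alpha=\lambda\|\alpha\|^2+\alpha^\T\Theta\alpha.
\end{align*}

\emph{Step 1: feasible vectors have $q\le CK^2$.} Fix $b$ with $q>CK^2$, and consider a window of length $1/\lambda$. Given its clocks and the past, the value of $b^\T X$ at the end of the window is normal with some variance $V$ that depends only on those clocks.

To compute $V$, start from $y=b$ and $a=0$ and pass through the updates backward. At an update of $k$, the noise has coefficient $y_k$. We add $y_ke_k$ to $a$ and subtract $y_k\Theta e_k$ from $y$, so that $y=b-\Theta a$ throughout. Each step increases $2b^\T a-a^\T\Theta a$ by $y_k^2$. Hence, at the end,
\begin{align*}
V=\sum_{\text{updates}}y_k^2=2b^\T a-a^\T\Theta a.
\end{align*}
After backward time $s$, we have $\e y=e^{-s\Theta}b$. Therefore
\begin{align*}
\e V\ge\int_0^{1/\lambda}\|e^{-s\Theta}b\|^2ds\ge q/2,
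\end{align*}
using $(1-e^{-2x})/(2x)\ge1/(2+2x)$.

For an upper bound, let $A$ be the sum of $\alpha_k^2$ over the updates in the window. Substituting $b=\lambda\alpha+\Theta\alpha$ and applying Cauchy--Schwarz,
\begin{align*}
V\le2\lambda\alpha^\T a+\alpha^\T\Theta\alpha\le2\lambda\sqrt{AV}+q,\qquad\text{so}\qquad V\le4\lambda^2A+2q.
\end{align*}
The variable $A$ is compound Poisson with mean $\|\alpha\|^2/\lambda\le q/\lambda^2$. Since $\Theta_{kk}=1$, we have $\lambda|\alpha_k|\le|b_k|+|(\Theta\alpha)_k|\le30+\sqrt q\le2\sqrt q$. So the variance of $A$ is at most $4q^2/\lambda^4$, and $\e V^2\le Cq^2$. By the Paley--Zygmund inequality, $V\ge q/4$ with probability at least $c$.

When $V\ge q/4$, the normal variable falls in a given interval of length $6K$ with probability at most $1/2$. There are $\lfloor\lambda T\rfloor$ disjoint windows in $[-T,0]$, so $b$ is feasible with probability at most $(1-c/2)^{\lfloor C_1d\ell\rfloor}$. A union bound over $\B$ shows that, with high probability, every feasible vector has $q\le r^2\defined CK^2$.

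\emph{Step 2: counting.} We use the dual Sudakov inequality of Pajor and Tomczak-Jaegermann (1986). If $N$ is a seminorm, $\xi$ is a standard normal vector, and $n$ points of Euclidean norm at most $r$ are $\epsilon_0$-separated in $N$, then
\begin{align*}
\log n\le C\{1+r^2(\e N(\xi))^2/\epsilon_0^2\}.
\end{align*}

Each feasible $b$ equals $(\lambda I+\Theta)^{1/2}\omega$ with $\|\omega\|\le r$. Feasible vectors with different supports are $\kappa/30$ apart in the maximum norm. Take $N(\omega)=\|(\lambda I+\Theta)^{1/2}\omega\|_\infty$, for which $(\e N(\xi))^2\le C(\lambda+1)\log p$. The logarithm of the number of feasible supports is then at most $C\ell^2(\lambda+1)/\kappa^2$.

Now fix a support $S$. We have $b=\lambda\alpha+\Theta^{1/2}\omega$ with $\omega=\Theta^{1/2}\alpha$ and $\|\omega\|\le r$. Moreover, $\|\lambda\alpha\|\le r\sqrt\lambda\le\rho/12$ when $C_0$ is large. So the members of $\mathcal L$ with support $S$ give points $\omega$ that are $\rho/6$-separated in $N(\omega)=\|(\Theta^{1/2}\omega)_S\|$. Here $(\e N(\xi))^2\le d+1$. Combining the two counts,
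\begin{align*}
\log|\mathcal L|\le C\left(\frac{\ell^2(\lambda+1)}{\kappa^2}+\frac{\ell d}{\rho^2}\right).
\end{align*}
This is at most $C\ell^2\sqrt d/\kappa$, because $\lambda\le\sqrt d\,\kappa^2$ and $\kappa^{-1}\le\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdegree}]
We bound the terms in Lemma \ref{lemew}. Use Lemma \ref{lemlag} with $\mu$ uniform on $(0,h]$ and $x=Cd\ell$. This pays for a union bound over $b\in\B$, the vertices, and the at most $4^{d+3}$ relevant choices of scales.

The difference $R_i-f_i=\frac12(R_i(t)+R_i(t-uh))$ is symmetric in the two states, whereas $g_b$ and $f_j$ are antisymmetric. Clipping at $K$ preserves these properties and has no further effect on $\Tset$. Lemma \ref{lemlag}(i) gives
\begin{align*}
\eta_*\le CK^2\sqrt{hd\ell/T}\le C\kappa/\ell.
\end{align*}
By Lemma \ref{lemlist}, there is $b\in\mathcal L$ with $\|b-\theta_i\|\le2\rho$. On $\Tset$,
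\begin{align*}
|g_b-f_i|\le|(b-\theta_i)^\T(X(t)-X(t-uh))|\wedge2K.
\end{align*}
Lemma \ref{lemlag}(ii) then gives $a_*\le C(h\rho^2+hd\ell^2/T)\le C\kappa/\ell$. Lemma \ref{lemlist} also gives $\ell(\log|\G|+\ell)/T\le C\kappa/\ell$. Finally, (\ref{mart}) with $s=K^{-2}\sqrt{\ell/T}$ gives $T^{-1}|\int_0^T\bar f_j\,dM_i|\le CK^2\sqrt{\ell/T}\le C\kappa/\ell$.

Thus $|\hat\Gamma_{ij}-\langle f_i,f_j\rangle|\le C\kappa/\ell$. By Lemma \ref{lemJ},
\begin{align*}
|\hat\gamma_{ij}-\gamma_{ij}|\le C\kappa\big(\ell^{-1}+C_0^{-1/2}\big).
\end{align*}
Since $\ell\ge\log C_0$, this is below $\kappa/18$ for large $C_0$.
\end{proof}

\subsection{Proofs for Section \ref{seclower}}
\begin{proof}[Proof of Theorem \ref{thmlower}]
In this proof, the path is observed on $[0,T]$ and is not rescaled. The symbols $K$, $\epsilon$, $\lambda$, $q$, and $V$ are defined anew.

For the first term, consider the $\binom p2$ models with unit diagonal and one edge of weight $\kappa$. Compare each with $\Theta=I$. The initial state contributes at most $\kappa^2$ to the Kullback--Leibler divergence, and each update of an endpoint contributes at most $\kappa^2$ in expectation. Fano's inequality gives $2\kappa^2(T^*+1)\ge\frac13\log p$, so $T^*\ge c\kappa^{-2}\log p$.

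This dominates the second term when $d$ is bounded or $d\kappa^2<1$. We may therefore suppose that $d$ is large and $d\kappa^2\ge1$. All $o(1)$ terms refer to $d\to\infty$ and are uniform in $\kappa$. For a small universal $c_0$, set
\begin{gather*}
m=d-1,\qquad\lambda=\frac{\kappa\sqrt d}{\log d},\qquad\eta^2=\frac\lambda m,\\
T=\frac{c_0\lambda}{\kappa^2}\le d,\qquad K^2=5\log d,\qquad\epsilon=d^{-3}.
\end{gather*}

\emph{Step 1: the models.} Only vertices $1,\dots,d+1$ are used. The others are independent standard normal coordinates. For independent uniform signs $s_3,\dots,s_{d+1}$, let
\begin{gather*}
a=\big(\sqrt\kappa,\sqrt\kappa,\sqrt{1-\eta^2},\dots,\sqrt{1-\eta^2}\big)^\T,\quad
v=\big(\sqrt\kappa,\pm\sqrt\kappa,\eta s_3,\dots,\eta s_{d+1}\big)^\T,\\
A=aa^\T+(1-2\kappa)(e_1e_1^\T+e_2e_2^\T),\qquad\Theta=A+vv^\T+\epsilon I.
\end{gather*}
The diagonal entries equal $1+\epsilon$. The entry $\Theta_{12}$ is $2\kappa$ or $0$, according to the choice of $\pm$. All other off-diagonal entries are at least $\sqrt\kappa/2\ge2\kappa$. So these models are admissible, and the two choices give different graphs.

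Fix one choice. We will show that the mixture over the signs is within $0.1$ in total variation of a law $P_0$ that does not depend on the choice. Any estimator then has average error at least $0.4$, which proves the theorem.

Let $P_v$ have initial density $\pi_v=\n(0,\Theta^{-1})$ and, at vertex $k$, jump law
\begin{align*}
p_{v,k}=\n\big(-(AX)_k-v_kv^\T X,\ 1\big).
\end{align*}
This is the dynamics with $\epsilon$ omitted from the updates. The true mean of a jump differs from this one by $\epsilon(\Theta X)_k/(1+\epsilon)-\epsilon X_k$, which has stationary second moment $\mathcal O(\epsilon)$. The divergence of the true law from $P_v$ is thus $\mathcal O(\epsilon dT)=o(1)$, and we may work with $P_v$.

Let $P_0$ have initial density $\pi_0=\n(0,(A+\epsilon I)^{-1})$ and jump laws
\begin{align*}
p_{0,k}=\n\big(-(AX)_k,\ 1+v_k^2\big).
\end{align*}
Let $\mathcal A_v$ be the event that $\sqrt{1-2\kappa}X_1$, $\sqrt{1-2\kappa}X_2$, $a^\T X$, and $v^\T X$ all stay in $[-K,K]$. These have stationary variances at most one, so $P_v(\mathcal A_v^{\mathsf c})\le Cd^2e^{-K^2/2}+o(1)=o(1)$. Put $\mathcal R_v=1_{\mathcal A_v}dP_v/dP_0$. The average of $\mathcal R_v$ over the signs has $P_0$-mean $1-o(1)$. It therefore suffices to prove, for an independent copy $v'$ of $v$, that
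\begin{align}\label{second}
\e_{v,v'}\e_0\mathcal R_v\mathcal R_{v'}\le e^{Cc_0}+o(1).
\end{align}

\emph{Step 2: reduction to five dimensions.} Let $B$ have columns $\sqrt{1-2\kappa}\,e_1$, $\sqrt{1-2\kappa}\,e_2$, $a$, $v$, $v'$, and rows $\beta_k$. Put $w=B^\T X=(w_1,w_2,y,z,z')$. A jump $\Delta$ at $k$ moves $w$ by $\Delta\beta_k$, and the three jump laws depend only on $w$.

The laws $p_{v,k}$ and $p_{v',k}$ resample along a line under the standard Gaussian measure of $(w_1,w_2,y,z)$ and of $(w_1,w_2,y,z')$, respectively. The law $p_{0,k}$ is an autoregression along a line, with coefficient $v_k^2$ and stationary variance $1/(1-v_k^2)$. It is reversible for the standard Gaussian measure of $(w_1,w_2,y)$. Multiplying the detailed balance equations, the kernel $Q_k$ with density $p_{v,k}p_{v',k}/p_{0,k}$ is symmetric for the standard Gaussian measure $\nu$ on $\R^5$.

Let $\mathcal H=\sum_k(1_{\mathbb B}Q_k-I)$ act on functions supported on $\mathbb B=[-K,K]^5$. Averaging over the clocks gives
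\begin{align}\label{semigroup}
\e_0\mathcal R_v\mathcal R_{v'}=\int\frac{\pi_v\pi_{v'}}{\pi_0}(x)\,\big(e^{T\mathcal H}1_{\mathbb B}\big)(B^\T x)\,dx.
\end{align}
The operator $\mathcal H$ is bounded and self-adjoint in $L^2(\nu)$. Its quadratic form is $\int Vg^2d\nu-\mathcal D(g)$, where
\begin{align*}
V=\sum_k(Q_k1-1),\qquad\mathcal D(g)=\frac12\sum_k\iint\big(g(w)-g(\tilde w)\big)^2Q_k(w,d\tilde w)\,\nu(dw).
\end{align*}

\emph{Step 3: the potential.} Put $\rho_k=v_kv_k'/(1+v_k^2)$. A Gaussian integral shows that $Q_k1$ is Mehler's kernel,
\begin{align*}
Q_k1=\frac1{\sqrt{1-\rho_k^2}}\exp\left(\frac{2\rho_kzz'-\rho_k^2(z^2+z'^2)}{2(1-\rho_k^2)}\right)=\sum_{n\ge0}\rho_k^nH_n(z)H_n(z'),
\end{align*}
where the $H_n$ are the orthonormal Hermite polynomials. Let $q$, $\bar s$, and $\bar s'$ be the averages of $s_ks_k'$, $s_k$, and $s_k'$. Then $V$ has mean zero under $\nu$. Since $m\eta^4\le\kappa^2$,
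\begin{align}\label{vnorm}
\int V^2d\nu=\sum_{n\ge1}\Big(\sum_k\rho_k^n\Big)^2\le C(\lambda^2q^2+\kappa^2).
\end{align}
Let $V_K=V1\{|z|,|z'|\le K\}$. As $V\ge-(d+1)$, we have $\int V_K\,d\nu\le Cde^{-K^2/2}=Cd^{-3/2}$.

Suppose that $|z|,|z'|\le K$. For $k\ge3$, we have $Q_k1-1\le\rho_kzz'+C\eta^4K^4$. For $k\le2$, we have $Q_k1-1\le e^{2\kappa K^2}-1\le2\kappa K^2d^{1/4}=o(\lambda)$. Hence
\begin{align}\label{vsup}
\sup V_K\le\lambda(|q|K^2+o(1)).
\end{align}

\emph{Step 4: the top of the spectrum.} Call $(v,v')$ good if $|q|$, $|\bar s|$, and $|\bar s'|$ are at most $1/(24K^2)$. For a good pair, the matrix $\sum_{k\ge3}\beta_k\beta_k^\T/\|\beta_k\|^2$ is at least $\lambda/3$ times the identity on the last three coordinates.

Let $E_k$ be the kernel that resamples along $\beta_k$ under $\nu$. The following spectral gap argument is standard (cf.\ Amit, 1996). On the $n$th Hermite chaos, $E_k$ acts as $\Pi_k^{\otimes n}$, where $\Pi_k$ projects onto $\beta_k^\perp$. Also, $I-\Pi_k^{\otimes n}\succeq(I-\Pi_k)\otimes I$. Write $g=g_0+g_1$, where $g_0$ is the conditional mean of $g$ given $(w_1,w_2)$. Applying these facts in the last three coordinates,
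\begin{align*}
\sum_{k\ge3}\int g\,(I-E_k)g\,d\nu\ge\frac\lambda3\int g_1^2\,d\nu.
\end{align*}

Now let $k\ge3$, $w\in\mathbb B$, and $|\Delta|\le10K$. Since $\eta K^2\to0$, the densities of $p_{v,k}$, $p_{v',k}$, $p_{0,k}$, and $E_k$ agree up to a factor $1+o(1)$. So $Q_k\ge E_k/2$ on such moves and, by symmetry, on their reversals. From $w\in\mathbb B$, a larger move has $E_k$-probability at most $2e^{-32K^2}$. Consequently, for $g$ supported on $\mathbb B$ with $\int g^2d\nu=1$,
\begin{align*}
\mathcal D(g)\ge\frac\lambda6\int g_1^2\,d\nu-d^{-10}.
\end{align*}
The variables $g_0$ and $V_K$ are independent, and $\sup V_K\le\lambda/12$ by (\ref{vsup}). Thus
\begin{align*}
\int Vg^2d\nu\le Cd^{-3/2}+2\Big(\int V^2d\nu\int g_1^2\,d\nu\Big)^{1/2}+\frac\lambda{12}\int g_1^2\,d\nu.
\end{align*}
Subtract the two displays and use (\ref{vnorm}). The top of the spectrum of $\mathcal H$ is at most
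\begin{align*}
\Lambda\defined C\big(\lambda q^2+\kappa^2/\lambda+d^{-3/2}\big).
\end{align*}

\emph{Step 5: the initial state.} Let $u_{vv'}=v^\T(A+\epsilon I)^{-1}v'$. Since $\pi_v/\pi_0=\sqrt{1+u_{vv}}\,e^{-z^2/2}$, the measure $\pi_v\pi_{v'}/\pi_0$ has total mass
\begin{align*}
Z=\left(1-\frac{u_{vv'}^2}{(1+u_{vv})(1+u_{v'v'})}\right)^{-1/2}\le1+\frac{\|v\|^2}\epsilon\le d^4.
\end{align*}
The kernel of $A$ consists of the vectors with $x_1=x_2=0$ and sum zero, and its nonzero eigenvalues are at least $c$. Hence
\begin{align*}
u_{vv'}=\epsilon^{-1}\lambda(q-\bar s\bar s')+\mathcal O(\lambda+1),
\end{align*}
and likewise for $u_{vv}$ and $u_{v'v'}$. As $\lambda\ge1/\log d$, good pairs have $Z=1+o(1)$.

After this measure is normalized, $w$ is centered Gaussian with covariance $B^\T B(B^\T B+\epsilon I)^{-1}\preceq I$. For good pairs, $B^\T B\succeq c\min(1,\lambda)I$. The density of $w$ with respect to $\nu$ is then at most $\det(I+\epsilon(B^\T B)^{-1})^{1/2}=1+o(1)$. By (\ref{semigroup}), good pairs satisfy
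\begin{align*}
\e_0\mathcal R_v\mathcal R_{v'}\le(1+o(1))e^{T\Lambda}\le(1+o(1))\exp\left(Cc_0+\frac{Cc_0\,dq^2}{\log^2d}\right).
\end{align*}
Because $\sqrt m\,q$ is sub-Gaussian with constant one, they contribute at most $e^{Cc_0}+o(1)$ to (\ref{second}).

The remaining pairs have probability at most $6\exp(-cd/\log^2d)$, by Hoeffding's inequality. For them, we use $e^{T\mathcal H}1_{\mathbb B}\le\exp(T\sup V_K)$. By (\ref{vsup}),
\begin{align*}
\e_0\mathcal R_v\mathcal R_{v'}\le d^4\exp\left(\frac{5c_0\,d|q|}{\log d}+o\Big(\frac d{\log^2d}\Big)\right).
\end{align*}
Moreover, $\e\exp(10c_0d|q|/\log d)\le2\exp(Cc_0^2d/\log^2d)$. By Cauchy--Schwarz, these pairs contribute $o(1)$ when $c_0$ is small. This proves (\ref{second}).
\end{proof}

\subsection{Proof for Section \ref{secimpl}}
\begin{proof}[Proof of Proposition \ref{propfast}]
On $\Tset$, we have $\|\theta_i\|^2\le81(d+1)$ and $|f_i|\le K$. Apply Lemma \ref{lemlag}(ii) to $b=\theta_i$ with $x=C\ell$. The scales of the neighbors cancel in $\theta_i^\T X$, so only $\hat\sigma_i$ enters the union bound. This gives $\|f_i\|^2\le C(hd+h\ell^2/T)\le C\kappa/\ell$. By Lemma \ref{lemJ}, $(J_{ij}+J_{ji})/2$ is within $C\kappa/\ell+C\ell^{5/2}/\sqrt{hT}<\kappa/18$ of $\gamma_{ij}$.
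\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Amit, Y. (1996). Convergence properties of the Gibbs sampler for perturbations of Gaussians. \emph{Annals of Statistics}, 24.
\item Bresler, G., Gamarnik, D., and Shah, D. (2018). Learning graphical models from the Glauber dynamics. \emph{IEEE Transactions on Information Theory}, 64.
\item Gaitonde, J., Moitra, A., and Mossel, E. (2025). Bypassing the noisy parity barrier: Learning higher-order Markov random fields from dynamics. \emph{Symposium on Theory of Computing}.
\item Ingster, Y. I., and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Jankov\'a, J., and van de Geer, S. (2015). Confidence intervals for high-dimensional inverse covariance estimation. \emph{Electronic Journal of Statistics}, 9.
\item Kelner, J., Koehler, F., Meka, R., and Moitra, A. (2020). Learning some popular Gaussian graphical models without condition number bounds. \emph{Advances in Neural Information Processing Systems}, 33.
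\item Law, M., and Ritov, Y. (2019). Estimating the random effect in big data mixed models. arXiv:1907.11958.
\item Leung, G., and Barron, A. R. (2006). Information theory and mixing least-squares regressions. \emph{IEEE Transactions on Information Theory}, 52.
\item Lyons, T. J., and Zheng, W. (1988). A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158.
\item Misra, S., Vuffray, M., and Lokhov, A. Y. (2020). Information theoretic optimal learning of Gaussian graphical models. \emph{Conference on Learning Theory}, PMLR 125.
\item Pajor, A., and Tomczak-Jaegermann, N. (1986). Subspaces of small codimension of finite-dimensional Banach spaces. \emph{Proceedings of the American Mathematical Society}, 97.
\item Ren, Z., Sun, T., Zhang, C.-H., and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Annals of Statistics}, 43.
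\item Shen, E., Wu, T., Majid, M., and Moitra, A. (2026). Learning Gaussian graphical models from a Glauber trajectory without mixing. arXiv:2606.31230.
\item Tirukkonda, V., and Dasarathy, G. (2026). Mixing-free and signal-optimal learning of Gaussian graphical models from Glauber dynamics. arXiv:2607.18559.
\item Tirukkonda, V., Rayas, A., and Dasarathy, G. (2024). Structure learning in Gaussian graphical models from Glauber dynamics. arXiv preprint.
\item Wang, W., Wainwright, M. J., and Ramchandran, K. (2010). Information-theoretic bounds on model selection for Gaussian Markov random fields. \emph{IEEE International Symposium on Information Theory}.
\end{list}

\end{document}
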